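\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definitions}{Definitions}

\newcommand{\intr}{\operatorname{int}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Z}{\mathbb{Z}}

\title{Homotopically homogeneous ENRs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In each dimension $n\ge 4$ we construct a compact absolute retract that is homogeneous up to small proper homotopy equivalences, and homologically arc-homogeneous along a residual set of paths, but is not a homology manifold.
\end{abstract}

\maketitle

\section{Introduction}

The Modified Bing--Borsuk Conjecture, a descendant of the problems in \cite{BB}, predicts that every homogeneous ENR is a homology manifold. It would imply that a homogeneous, finite-dimensional, compact absolute retract is a point. The conjecture is known when the local homology groups are finitely generated \cite{Bre,Bry87}. Answering a question of Quinn, Bryant \cite{Bry06} proved that an ENR is a homology manifold if its local homology can be transported along every path.

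What homogeneity provides, through the theorem of Effros \cite{Eff}, is a small homeomorphism from a point $x$ to any nearby point $y$. Arguments about local homology, such as those in \cite{Kru,Val}, use it as a small map of pairs $(X,X-x)\to(X,X-y)$. We show that this information cannot prove the conjecture, even when Quinn's condition is also assumed along a dense $G_\delta$ set of paths. The homotopy-theoretic form of the conjecture is false in every dimension $n\ge4$, and the counterexamples are absolute retracts. We do not decide the conjecture itself, since the maps we construct are not claimed to be homeomorphisms.

The examples are a local version of Luba\'nski's ANR common boundary of three regions \cite{Lub}. They are limits of controlled homotopy equivalences, as in \cite{BFMW}, and they draw on the work of Wilson and Walsh on light open maps \cite{Wil,Wal75,Wal76}.

\section{Statement and proof of the main result}

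\begin{theorem}\label{T-main}
For each $n\ge4$ there is a compact $n$--dimensional absolute retract $X$ with the following properties.
\begin{enumerate}
\item For every $x\in X$, the group $H_k(X,X-x)$ is zero if $k\ne n$ and is free abelian of countably infinite rank if $k=n$. In particular, $X$ is not a homology manifold.
\item $X$ is homotopically homogeneous.
\item The pullback of $\mathcal H_n$ under any map of a $0$--dimensional compactum into $X$ is a constant sheaf.
\item Quinn's condition holds along every path in a dense $G_\delta$ subset of $X^I$.
\end{enumerate}
\end{theorem}

\begin{definitions}
A compactum $X$ is \emph{homotopically homogeneous} if, given $x\in X$ and $\epsilon>0$, the following holds for all $y$ near $x$: there is a map $h\colon X\to X$ within $\epsilon$ of the identity such that $h^{-1}(y)=\{x\}$ and $h\colon X-x\to X-y$ is a proper homotopy equivalence. Our maps $h$ will in fact be the identity outside the $\epsilon$--ball about $x$. We write $\mathcal H_k$ for the sheaf with stalks $H_k(X,X-x)$. A path $\alpha\colon I\to X$ with graph $\Gamma$ satisfies \emph{Quinn's condition} if the inclusion at time $0$ induces an isomorphism
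$$H_*(X,X-\alpha(0))\to H_*(X\times I,X\times I-\Gamma).$$

A surjection of compacta is \emph{monotone}, or $UV^0$, if its point inverses are connected, and \emph{light} if they are totally disconnected. A monotone map is $UV^1$ if each neighborhood of a point inverse contains a smaller one whose loops contract in it. A surjection is \emph{quasi-monotone} if each component of the preimage of a connected open set $U$ maps onto $U$.

Given a map $p$ from $E$ to a metric space, an \emph{$\epsilon$--homotopy over $p$} is a homotopy in $E$ whose tracks have $p$--images of diameter less than $\epsilon$. A map $\phi\colon M\to E$ is $UV^k(\epsilon)$ \emph{over $p$} if, for each polyhedral pair $(P,Q)$ with $\dim P\le k+1$ and each map $\alpha\colon P\to E$, every lift of $\alpha|Q$ to $M$ extends to a map $\beta\colon P\to M$ with $\phi\beta$ $\epsilon$--homotopic to $\alpha$ over $p$, rel $Q$.
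\end{definitions}

Every homogeneous compactum satisfies (2), by the theorem of Effros. It also satisfies (3), because Michael's $0$--dimensional selection theorem then lifts the given map to the homeomorphism group. By \cite{Bry06}, property (4) cannot be improved to include every path.

We shall obtain $X$ as a cell-like image of a cube, under a map that is light and open on the boundary. Two published results are needed. The first is a special case of the main theorem of Bryant, Ferry and Mio \cite{BFM}, which extends a theorem of Bestvina and Walsh. The second is due to Walsh \cite{Wal75}.

\begin{theorem}\label{T-BFM}
Let $M$ be a compact connected PL manifold of dimension at least $2k+3$, and let $Z$ be the union of $\partial M$ and a subpolyhedron of codimension at least $k+2$. If a map of $M$ into a compact connected polyhedron is $UV^k(\epsilon)$ over $p$, then it is $c\epsilon$--homotopic over $p$, rel $Z$, to a $UV^k$--map. The constant $c$ depends only on $k$.
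\end{theorem}

\begin{theorem}\label{T-Walsh}
A monotone map of a compact connected PL manifold of dimension at least $3$ onto a polyhedron can be uniformly approximated by monotone open maps.
\end{theorem}

Fix $n\ge4$. Let $B=[0,1]^{n+1}$ with the maximum metric, let $S=\partial B$, and let $N_r(\cdot)$ denote an open $r$--neighborhood. Homology is singular with integer coefficients, and cohomology is \v Cech cohomology. We use the standard properties of $UV^1$ and cell-like maps from \cite{Lac}. Call a map $v$ of $B$ onto a cube, possibly a point, \emph{admissible} if $v$ is $UV^1$ and $v|S$ is quasi-monotone onto that cube.

\begin{lemma}\label{L-open}
Suppose $v$ is admissible, $\epsilon>0$, and $\gamma$ is a polygonal arc in $\intr B$. Then the inclusion $S\to B$ is $\epsilon$--homotopic over $v$ to an open surjection $g$ such that each component of $g^{-1}(\gamma)$ meets each $g^{-1}(y)$, $y\in\gamma$, in a connected set.
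\end{lemma}

\begin{proof}
For a small $r>0$, put
$$\Omega=\{(p,y)\in S\times B : d(v(p),v(y))<r\}.$$
The slice of $\Omega$ at $p$ is $v^{-1}(N_r(v(p)))$. It contains $p$, and it is connected and simply connected because $v$ is $UV^1$.

Triangulate $B$, in general position with respect to $\gamma$, so that $\diam v(\sigma)<r$ for each $(n+1)$--simplex $\sigma$. A \emph{sheet} over $\sigma$ is a component of $\Omega\cap(S\times\sigma)$. Suppose $(p,y)$ lies in the sheet $A$. The component of $p$ in $S\cap v^{-1}(N_r(v(y)))$ contains a point $p'$ with $v(p')=v(y)$, and then $p'\times\sigma\subseteq A$. So $A$ projects onto $\sigma$. Also, the sheets are disjoint open subsets of $S\times\sigma$, each meeting the compact subset $(S\cap v^{-1}v(\sigma))\times\sigma$ of $\Omega$. Hence there are only finitely many of them.

Take a copy $\sigma_A$ of $\sigma$ for every $\sigma$ and every sheet $A$ over it. Glue $\sigma_A$ to $\sigma'_{A'}$ along $\sigma\cap\sigma'$ whenever $A$ meets $A'$. The result is a compact polyhedron $E$ with a projection $\pi\colon E\to B$. If $y\in\sigma\cap\sigma'$, then every sheet over $\sigma$ has a point over $y$, and so meets a sheet over $\sigma'$. Thus each point of $\pi^{-1}(y)$ lies in a copy of every $(n+1)$--simplex containing $y$, which shows that $\pi$ is open. Define a surjection $\kappa\colon\Omega\to E$ by sending $(p,y)\in A$ to the point $y$ of $\sigma_A$, and set $\phi(p)=\kappa(p,p)$. Then $\pi\phi$ is the inclusion of $S$.

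We claim that $E$ is connected and that $\phi$ is $UV^0(c'r)$ over $v\pi$, where $c'$ is an absolute constant. Each point $\kappa(p,y)$ is joined to $\phi(p)$ by the image of a path in a slice. It therefore suffices to treat a path $\alpha$ from $\phi(p_0)$ to $\phi(p_1)$.

After an arbitrarily small homotopy, which includes inserting constant pieces, we have $\alpha=\alpha_1\cdots\alpha_m$, where $\alpha_j$ lies in the simplex belonging to a sheet $A_j$, consecutive sheets meet, $(p_0,p_0)\in A_1$, and $(p_1,p_1)\in A_m$. Choose a path $t\mapsto(\beta(t),y(t))$ from $(p_0,p_0)$ to $(p_1,p_1)$ whose $j$th piece lies in $A_j$. Its image under $\kappa$ is homotopic to $\alpha$ by the homotopy that is linear in each simplex.

For each $t$, join $y(t)$ to $\beta(t)$ in the slice at $\beta(t)$. Since $\Omega$ is open, this path gives, on an interval about $t$, a homotopy from $(\beta,y)$ to $(\beta,\beta)$ within slices. Subdivide $I$ into finitely many such intervals. At each subdivision point and each endpoint, the homotopies fail to match by a loop in a slice, and this loop contracts in the slice. Letting $\beta$ pause briefly at these points, we get a homotopy rel endpoints from $(\beta,y)$ to $(\beta,\beta)$ within slices. Since $v$ has diameter at most $2r$ on a slice, the claim follows.

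Next we alter $E$ over $\gamma$. The arc misses the $(n-1)$--skeleton and crosses the $n$--simplices transversely. So if $N$ is a thin regular neighborhood of $\gamma$, then $\pi^{-1}(N)$ is the product of a finite graph and an $n$--disk. As $\pi$ is open, each point of $\pi^{-1}(N)$ lies on one of the finitely many sections of $\pi$ over $N$. Form $E'$ from $E-\pi^{-1}(\intr N)$ by attaching a copy of $N$ along $s|\partial N$ for each such section $s$. The projection $\pi'\colon E'\to B$ is open, and $\pi'^{-1}(\gamma)$ is a disjoint union of copies of $\gamma$. Since $n\ge3$, general position and a radial push move paths in $E'$, and homotopies of paths in $E$, into $E-\pi^{-1}(\intr N)$. Hence, for $N$ thin enough, $\phi\colon S\to E'$ is $UV^0(2c'r)$ over $v\pi'$.

By Theorems \ref{T-BFM} and \ref{T-Walsh}, if $r$ is small then $\phi$ is $\epsilon$--homotopic over $v\pi'$ to a monotone open map $\phi'$. Let $g=\pi'\phi'$.
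\end{proof}

The next lemma is a variant of Walsh's approximation of open maps by light open maps \cite{Wal76}. We give a proof because we need a lower bound on the number of components of every point inverse.

\begin{lemma}\label{L-light}
Suppose $g\colon S\to B$ is an open surjection, $\epsilon>0$, and $k\ge1$. Then there is a quasi-monotone map $g'\colon S\to B$ within $\epsilon$ of $g$ such that each $g'^{-1}(y)$ has at least $k$ components, all of diameter less than $\epsilon$.
\end{lemma}

\begin{proof}
Let $r=\epsilon/2$, and let $\rho>0$ be small. Divide $S$ into the $n$--cells $e$ dual to a triangulation so fine that $\diam e<\rho$ and $\diam g(e)<r/8$. Two distinct cells that meet do so in an $(n-1)$--cell, which we call a \emph{wall}. Interiors and frontiers of subsets of $B$ are taken relative to $B$.

Since $g$ is open, the closure of $N_r(g(e))$ is covered by the sets $N_r(g(e'))$ with $e'\cap e\ne\emptyset$. By compactness there are nonempty finite sets $F_e\subseteq g(e)$ and a number $r'\in(r/2,r)$ such that it is covered by the corresponding sets $N_{r'}(F_{e'})$. Choose $r_e\in(r',r)$, and let $C_e$ be the closed $r_e$--neighborhood of $F_e$. Then
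\begin{equation}\label{E-cover}
C_e\subseteq\bigcup_{e'\cap e\neq\emptyset}\intr C_{e'}.
\end{equation}
The set $C_e$ is a finite union of boxes, each containing $N_{r/4}(g(e))$, so it is star-shaped about every point of $N_{r/4}(g(e))$. Its frontier lies in finitely many hyperplanes parallel to the faces of $B$. Choose the $r_e$ so that no hyperplane is used by two cells. Then a point of $B$ lies in at most $n+1$ of the sets $\Fr C_e$.

Let $g_0\colon S\to B$ be a PL map within $r/4$ of $g$. By general position, we may assume that the images of $n$ pairwise disjoint walls never have a common point. For a wall $W=e\cap e'$, put
$$R_W=g_0(W)\cup\bigl((\Fr C_e\cup\Fr C_{e'})\cap C_e\cap C_{e'}\bigr).$$
Let $T_W$ be the union of $R_W$ with segments from a point $a_W\in N_{r/4}(g(W))$ to one point of each component of $R_W$. This is a connected polyhedron in $C_e\cap C_{e'}$. If the $a_W$ are generic, segments belonging to different walls meet only at their far ends. Adding the contributions of frontiers, walls and segments, we obtain the following bound.

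\smallskip
\noindent$(*)$\quad If the walls $W_j=e_j\cap e_j'$ have pairwise disjoint unions $e_j\cup e_j'$, then a point of $B$ lies in at most $2n+1$ of the sets $T_{W_j}$.
\smallskip

On each wall $W$, let $g'$ be a map onto $T_W$ that agrees with $g_0$ on $\partial W$. One is obtained by inserting a space-filling loop at an interior point. Then $g'(\partial e)\subseteq C_e$. Since $C_e$ is contractible, Theorem \ref{T-BFM} extends $g'|\partial e$ to a monotone map of $e$ onto $C_e$. This defines $g'\colon S\to B$, and $d(g,g')<\epsilon$.

Let $U\subseteq B$ be connected and open, and let $A$ be a component of $g'^{-1}(U)$. Then $g'(A)$ is closed in $U$. Suppose $p\in A\cap e$ and $y=g'(p)$. If $y\in\Fr C_e$, then by \eqref{E-cover} we have $y\in\intr C_{e'}$ for an adjacent cell $e'$, and $y\in T_{e\cap e'}$. The connected set $e\cap g'^{-1}(y)$ then meets $e'$. So we may assume $y\in\intr C_e$. For a small connected neighborhood $V$ of $y$, the set $e\cap g'^{-1}(V)$ is connected, lies in $A$, and maps onto $V$. Thus $g'(A)$ is also open, and $g'$ is quasi-monotone.

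Suppose a component $K$ of $g'^{-1}(y)$ had diameter at least $(10n+10)\rho$. Then $K$ would contain $2n+2$ points at mutual distances at least $5\rho$, and would meet a wall of a cell containing each of them. This contradicts $(*)$. Finally, choose $\lambda>0$, independent of $\rho$, so that points less than $\lambda$ apart have $g$--images less than $r/4$ apart. If $y=g(p)$, then $y\in C_e$ for every cell $e$ meeting $N_\lambda(p)$, so every such cell meets $g'^{-1}(y)$. For $\rho$ small enough, $g'^{-1}(y)$ therefore has at least $k$ components, all of diameter less than $\epsilon$.
\end{proof}

Say that a map $g$ defined on $S$ is \emph{$\delta$--thin along} a path $\alpha$ in its target if each component of $\{(p,t)\in S\times I: g(p)=\alpha(t)\}$ meets each level $S\times t$ in a set of diameter less than $\delta$. A Hausdorff limit of continua is a continuum, so this is an open condition on the pair $(g,\alpha)$.

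\begin{lemma}\label{L-limit}
There are a compact $n$--dimensional absolute retract $X$ with the disjoint disks property and a cell-like surjection $q\colon B\to X$ such that $f=q|S$ has the following properties.
\begin{enumerate}
\item[(i)] If $K\subseteq X$ is a continuum and $f(p)\in K$, then some continuum $L\subseteq S$ containing $p$ has $f(L)=K$.
\item[(ii)] $f$ is light and open, and every $f^{-1}(x)$ is infinite.
\item[(iii)] For each $\delta>0$, the paths along which $f$ is $\delta$--thin are dense in $X^I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\dim B\ge5$, there is a dense sequence of pairs of PL maps of the $2$--disk into $\intr B$ with disjoint images $D_i$, $D_i'$. Let $\gamma_i$ be a dense sequence of parametrized polygonal arcs in $\intr B$, each repeated infinitely often. Let $v_0$ map $B$ to a point. We construct admissible maps $v_i\colon B\to B$ and numbers $\eta_i\in(0,1)$ such that:
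\begin{enumerate}
\item[(a)] $v_i$ is $\eta_{i-1}$--homotopic to the identity over $v_{i-1}$, and
$$d(v_j\cdots v_i,\;v_j\cdots v_{i-1})<2^{-i}\eta_j\quad\text{for }1\le j<i;$$
\item[(b)] for $1\le j<i$, the map $v_j\cdots v_{i-1}$ carries sets of diameter at most $10\eta_i$ to sets of diameter less than $2^{-i}\eta_j$;
\item[(c)] for each $y\in B$, the set $S\cap v_i^{-1}(N_{3\eta_i}(y))$ has at least $i$ components, all of diameter less than $1/i$;
\item[(d)] $d(v_i(D_i),v_i(D_i'))>2\eta_i$;
\item[(e)] if $i\ge2$, each map within $2\eta_i$ of $v_i|S$ is $1/(i-1)$--thin along each path within $2\eta_i$ of $\gamma_i$.
\end{enumerate}

Suppose $v_{i-1}$ and $\eta_{i-1}$ have been chosen, with $\eta_0$ arbitrary. Apply Lemma \ref{L-open} to $v_{i-1}$, $\gamma_i$ and a small $\epsilon<\eta_{i-1}$, obtaining $g$. A connected subset of $g^{-1}(y)$ lies in $v_{i-1}^{-1}(N_\epsilon(v_{i-1}(y)))$. So for $i\ge2$, condition (c) at the previous stage shows that $g$ is $1/(i-1)$--thin along $\gamma_i$. By Lemma \ref{L-light}, approximate $g$ by a quasi-monotone map $g'$ whose point inverses have at least $i$ components, all of diameter less than $1/i$. Take $g'$ so close to $g$ that it is still $1/(i-1)$--thin along $\gamma_i$ and still $\epsilon$--homotopic to the inclusion over $v_{i-1}$.

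Extending this homotopy across a thin collar, we extend $g'$ to a map $u\colon B\to B$ that is $2\epsilon$--homotopic to the identity over $v_{i-1}$. By general position we may assume that $u(D_i)\cap u(D_i')=\emptyset$. By homotopy extension, such a map is $UV^1(10\epsilon)$ over $v_{i-1}$. Theorem \ref{T-BFM} deforms $u$, rel $S\cup D_i\cup D_i'$, to a $UV^1$--map $v_i$. This map is admissible, and it satisfies (a) if $\epsilon$ was small enough. Conditions (b)--(e) hold for all small $\eta_i$, by compactness. For the count in (c), note that a partition of $S\cap v_i^{-1}(y)$ into $i$ nonempty closed sets extends over a connected neighborhood of $y$, and each part then maps onto that neighborhood.

Let $X$ be the space of sequences $(x_1,x_2,\dots)$ in $B$ with $x_i=v_i(x_{i+1})$, and give it the metric $\sum2^{-i}d(x_i,x_i')$. Then $\dim X\le n+1$, and (b) gives
\begin{equation}\label{E-close}
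d(x_i,x_i')\le10\eta_i\quad\Longrightarrow\quad d(x,x')\le3\cdot2^{-i}.
\end{equation}
By (a), the uniform limits $q_i=\lim_j v_i\cdots v_j$ exist, and $d(q_i,v_i)<\eta_i$. They are surjective and satisfy $q_i=v_iq_{i+1}$, so they are the coordinates of a surjection $q\colon B\to X$.

The homotopy from the identity to $v_{i+1}$ carries $q^{-1}(x)$ into the convex set $N_{\eta_{i+1}}(x_{i+1})$, where we contract it. By (a) and (b), the map $q_i$ stays within $3\eta_i$ of $x_i$ throughout. So, by \eqref{E-close}, $q^{-1}(x)$ contracts in each of its neighborhoods, and $q$ is cell-like. Since $X$ is finite-dimensional, it is an absolute retract, and $q$ is a homotopy equivalence over every open subset of $X$ \cite{Lac}. Disks in $X$ lift approximately to $B$, and $q(D_i)\cap q(D_i')=\emptyset$ by (d). Hence $X$ has the disjoint disks property.

To prove (i), let $K_i$ be the $i$th projection of $K$, and let $L_i$ be the component of $p$ in $S\cap v_i^{-1}(N_{\eta_i}(K_i))$. Then $v_i(L_i)=N_{\eta_i}(K_i)$. By \eqref{E-close}, the sets $f(\overline{L_i})$ converge to $K$ in the Hausdorff metric. Let $L$ be the limit of a subsequence of the continua $\overline{L_i}$.

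A connected subset of $f^{-1}(x)$ has diameter less than $1/i$ for every $i$, by (c), so $f$ is light. A point near $f(p)$ lies with $f(p)$ in a small continuum $K$, and lightness forces the continuum $L$ of (i) to be small as well. Thus $f$ is open.

Given $x$ and $i$, the set $K=\{z\in X: d(z_i,x_i)\le\eta_i\}$ is a continuum, since the $v_j$ are monotone. Each component of $S\cap v_i^{-1}(N_{3\eta_i}(x_i))$ contains a point $p$ with $v_i(p)=x_i$, and then $f(p)\in K$. The continuum $L$ given by (i) stays in that component and meets $f^{-1}(x)$. So $f^{-1}(x)$ has at least $i$ points, which proves (ii).

A light map does not lower dimension, so $\dim X\ge n$. If $U\subseteq X$ is open, every component of the manifold $q^{-1}(U)$ has nonempty boundary. Hence $H_c^{n+1}(U)\cong H_c^{n+1}(q^{-1}(U))=0$, and $\dim X=n$.

Finally, every path in $X$ is approximated by $q\gamma_i$ for arbitrarily large $i$. As $v_i$ is monotone, there is a path $\beta$ with $d(v_i\beta,\gamma_i)<\eta_i$. By (e), $q_i|S$ is $1/(i-1)$--thin along $q_i\beta$, and so $f$ is $1/(i-1)$--thin along $q\beta$. By (b), $d(q_{i-1}\beta,q_{i-1}\gamma_i)<2\eta_{i-1}$. Thus $d(q\beta,q\gamma_i)\le3\cdot2^{1-i}$, which proves (iii).
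\end{proof}

From here on $X$, $q$ and $f$ are as in Lemma \ref{L-limit}. Following \cite{Bry06}, we write $A^*=q^{-1}(A)$ and $\dot A=f^{-1}(A)$ for a closed set $A\subseteq X$. Duality in $B$ gives natural isomorphisms
$$H_k(X,X-A)\cong H_k(B,B-A^*)\cong H^{n+1-k}(A^*,\dot A).$$
If $A$ is a point or an arc, then $A^*$ is acyclic. Since $X$ is contractible, we then have
\begin{equation}\label{E-dual}
\widetilde H_{k-1}(X-A)\cong H_k(X,X-A)\cong\widetilde H^{n-k}(\dot A).
\end{equation}
Here $\widetilde H^0(\dot A)$ is the group of continuous functions $\dot A\to\Z$ modulo constants.

The disjoint disks property lets us push any $2$--disk off any point $y$. So for each open set $V$, the inclusion $V-y\to V$ is bijective on $\pi_0$ and $\pi_1$. The next proof is the usual argument for the eventual Hurewicz theorem; compare \cite{Qui}.

\begin{lemma}\label{L-compress}
Each neighborhood $U$ of a point $x\in X$ contains the closure of a connected open neighborhood $V$ of $x$ with this property: for every $y\in V$, the space $X-y$ deforms in itself into $U-y$, keeping $\overline V-y$ fixed.
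\end{lemma}

\begin{proof}
Choose connected open neighborhoods $V_0\subseteq V_1\subseteq\dots\subseteq V_m\subseteq U$ of $x$, each contractible in the next, with $m=2^{n+1}-1$. For $y\in V_0$, put $Y=X-y$ and $A_j=V_j-y$. Then $Y$ is simply connected, the $A_j$ are connected, and the maps $\pi_1(A_j)\to\pi_1(A_{j+1})$ are trivial. The maps $H_*(Y,A_j)\to H_*(Y,A_{j+1})$ are also trivial, because $H_*(Y,A_j)\cong\widetilde H_{*-1}(V_j)$ by excision.

We claim that each inclusion $A_j\subseteq A_{j+2^k-1}$ factors through a simply connected space $C$, obtained from $A_j$ by attaching cells, such that $C\to Y$ is $k$--connected. For $k=1$, attach $2$--cells. Given the claim for $k$, apply it twice to obtain
$$A_j\to C\to A_{j+2^k-1}\subseteq A_{j+2^k}\to C'\to A_{j+2^{k+1}-1}.$$
By the Hurewicz theorem, $\pi_{k+1}(Y,C)\to\pi_{k+1}(Y,C')$ is zero. So $\pi_{k+1}(Y,C)$ can be killed by attaching cells that map into $C'$, and the claim holds for $k+1$.

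Take $k=n+1$ and $\overline V\subseteq V_0$. Since $Y$ is an $n$--dimensional ANR, its identity map is homotopic, rel $\overline V-y$, to a map that factors through $C$.
\end{proof}

\begin{corollary}\label{C-proper}
Every map $X-x\to X-y$ is homotopic, rel any given compact set, to a proper map. A proper map $X-x\to X-y$ that is a homotopy equivalence is a proper homotopy equivalence.
\end{corollary}

\begin{proof}
Apply Lemma \ref{L-compress} at $y$ to get neighborhoods $U_1\supseteq V_1\supseteq U_2\supseteq\cdots$ shrinking to $y$, and deformations $\rho^k_t$ of $X-y$ into $U_k-y$ that fix $V_k-y$. The homotopy $\rho^k_1\rho^{k+1}_t$ runs from $\rho^k_1$ to $\rho^{k+1}_1$ in $U_k-y$. Starting with $\rho^1_t$ and concatenating, we get maps $R_s$ of $X-y$ to itself, $0\le s<\infty$, with $R_0$ the identity. The map $R_s$ has image in $U_k$ for $s\ge k$, and it fixes $V_k-y$ for $s\le k$.

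Let $\tau\colon X-x\to[0,\infty)$ vanish on the given compact set and tend to $\infty$ at $x$. For any map $c\colon X-x\to X-y$, the map $z\mapsto R_{\tau(z)}c(z)$ is proper and homotopic to $c$. It is properly homotopic to $c$ if $c$ is proper. The same formula turns homotopies into proper homotopies, and both statements follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}]
Each $\dot x$ is an infinite $0$--dimensional compactum, so (1) follows from \eqref{E-dual}. We also see that $\mathcal H_n\cong f_*\Z/\Z$. The simply connected ANR $X-x$ has the homotopy type of a wedge of $(n-1)$--spheres, with $H_{n-1}(X-x)\cong\widetilde H^0(\dot x)$.

To prove (2), let $U$ be a small neighborhood of $x$, choose $V$ by Lemma \ref{L-compress}, and let $y\in V-x$. Put $A=X-V$, and let $K$ be an arc in $V$ from $x$ to $y$. Up to homotopy, the inclusion $A\to X-K$ factors through a finite subcomplex $P$ of a CW model of $X-K$. The group $H_{n-2}(X-K)\cong H^1(\dot K)$ is torsion-free. Hence the torsion of $H_{n-2}(P)$ dies in a larger finite subcomplex $P'$.

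The image of $H_{n-1}(P')$ in $H_{n-1}(X-K)\cong\widetilde H^0(\dot K)$ is finitely generated. So there is a partition of $\dot K$ into nonempty closed sets $L_1,\dots,L_m$ such that this image consists of functions constant on each $L_j$. By Lemma \ref{L-limit}(i), each $L_j$ meets both $\dot x$ and $\dot y$. The characteristic functions of the sets $L_j\cap\dot x$ are a basis of a direct summand of $H^0(\dot x)$. The quotient is $\bigoplus_j\widetilde H^0(L_j\cap\dot x)$, which is free of countably infinite rank. The same holds at $y$. Thus there is an isomorphism $\widetilde H^0(\dot x)\to\widetilde H^0(\dot y)$ matching these characteristic functions. Realize it by a homotopy equivalence $c\colon X-x\to X-y$.

Let $G=H_{n-1}(X-y)$, and let $\iota\in H^{n-1}(X-y;G)$ be the fundamental class. The restriction of $c$ and the inclusion are two maps $X-K\to X-y$ that agree on $H_{n-1}(P')$. The two pullbacks of $\iota$ to $P'$ therefore differ by an element of $\operatorname{Ext}(H_{n-2}(P'),G)$. By the choice of $P'$ this element vanishes on $P$, so the pullbacks agree on $A$. Moreover $H^j(A;\cdot)=0$ for $j\ge n$, since $A$ is closed in an $n$--dimensional absolute retract. By obstruction theory, $c|A$ is homotopic to the inclusion. By homotopy extension and Corollary \ref{C-proper}, we may assume that $c$ is proper and is the inclusion on $A$.

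Let $\rho_1\colon X-y\to U-y$ be the end of the deformation in Lemma \ref{L-compress}. Define $h$ to be the identity on $A$, to be $\rho_1c$ on $\overline V-x$, and to send $x$ to $y$. The deformation fixes $\overline V-y$, so $h$ is continuous, and $h\colon X-x\to X-y$ is proper and homotopic to $c$. By Corollary \ref{C-proper} it is a proper homotopy equivalence. Since $h$ is the identity off $V$ and $h(V)\subseteq U$, this proves (2).

For (3), let $\alpha\colon Z\to X$ be a map of a $0$--dimensional compactum, and put $Z'=\{(p,z): f(p)=\alpha(z)\}$. Then $Z'$ is $0$--dimensional, and $Z'\to Z$ is an open map with infinite point inverses. Choose finite partitions of $Z'$ into closed sets, starting with the trivial partition and with mesh tending to $0$, so that the $j$th arises from its predecessor by splitting one member into two parts $L_j$ and $L_j'$. Call $j$ \emph{active} at $z$ if both parts have points over $z$. The characteristic functions of the $L_j$ with $j$ active at $z$ form a basis of the stalk of $\alpha^*\mathcal H_n$ at $z$. Each $j$ is active on an open and closed subset of $Z$, so the $m$th active index is a locally constant function of $z$. Hence the $m$th basis element defines a global section for each $m$, and these sections trivialize $\alpha^*\mathcal H_n$.

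For (4), consider the paths $\alpha$ along which $f$ is $\delta$--thin for all $\delta>0$. They form a dense $G_\delta$, by Lemma \ref{L-limit}(iii) and Baire's theorem. Let $\Gamma$ be the graph of such a path, and let $\Gamma^*\subseteq B\times I$ and $\dot\Gamma\subseteq S\times I$ be its preimages. Each component of $\dot\Gamma$ has at most one point at each level. It has at least one, because $\dot\Gamma\to I$ is open. Mapping $\dot\Gamma$ to the product of its space of components with $I$, we see that $\dot\Gamma$ is a product over $I$. Therefore
$$\Gamma^*\cap\bigl((S\times I)\cup(B\times1)\bigr)$$
deformation retracts to $\alpha(1)^*\times1$ and is acyclic. The set $\Gamma^*$ is acyclic too. Duality in $B\times I$ now gives
$$H_*\bigl(B\times I,\;(B\times I-\Gamma^*)\cup(B\times0)\bigr)=0.$$
In other words, $H_*(B,B-\alpha(0)^*)\to H_*(B\times I,B\times I-\Gamma^*)$ is an isomorphism. Since $q$ and $q\times\mathrm{id}$ are cell-like, this is Quinn's condition.
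\end{proof}

We record separately the geometric fact behind the examples, which is contained in Lemma \ref{L-limit}.

\begin{theorem}
For each $n\ge4$ there is a cell-like map of the $(n+1)$--cell onto an $n$--dimensional absolute retract whose restriction to the boundary sphere is light, open and surjective.
\end{theorem}

\end{document}
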